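\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Qb{\bar{\mathbb{Q}}}
\newcommand\bA{\mathbb{A}}
\newcommand\bE{\mathbb{E}}
\newcommand\bT{\mathbb{T}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cU{\mathcal{U}}
\renewcommand\H{\mathrm{H}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\rec{\mathrm{rec}}
\newcommand\ob{\mathrm{ob}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\val}{val}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\Lim{\varprojlim}
\newcommand\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
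\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove a converse to the first non-abelian reciprocity law for the moduli stack of elliptic curves, over an arbitrary number field. An ad\'elic elliptic curve with global Tate module is global if and only if its Siegel units satisfy Artin reciprocity. The part of this condition at a single prime $p$ already forces the local curves above $p$ to come from one global curve. This characterises the Galois representations which are Tate modules of elliptic curves, with no appeal to modularity, and shows that the first of Pridham's modular reciprocity maps cuts out the global points. The proofs use the $p$-adic Schanuel conjecture, a proof of which has recently been announced.
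\end{abstract}

\title{A converse to the first reciprocity law for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In \cite{Pri}, Pridham extended Kim's non-abelian reciprocity laws \cite{Kim} to the moduli stack $\cM=\cM_{1,1}$ of elliptic curves over a number field $F$. For a set $\Sigma$ of finite places, he starts from the space $\cM(\bA_F^{\in\Sigma})_0$ of ad\'elic elliptic curves $x=(E_v)_{v\in\Sigma}$ whose Tate modules $T_{\ell}E_v$ are identified with the restrictions of one global Galois representation $\Lambda$. An infinite sequence of reciprocity maps then obstructs $x$ from being global. The first of them is
\[
\ob_1\co \cM(\bA_F^{\in\Sigma})_0\to \prod_{m\ge1}\H^2_c\bigl(G_{F,\Sigma},\H^1(\SL_2(\Z),V_m)^*\ten S^m\Lambda\bigr),
\]
where $V_m$ is the irreducible representation of $\SL_2$ of dimension $m+1$. The construction leaves open whether these necessary conditions are sufficient.

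In this paper, we show that the first condition is already sufficient at the places above $\ell$, and that only its Eisenstein part is needed. Suppose that $\Sigma$ has density one and that $x$ has potentially good reduction above $\ell$. If $\ob_1(x)=0$, then there is an elliptic curve $E$ over $F$ with
\[
T_{\ell}E\cong\Lambda,\qquad E\ten_FF_v\cong E_v\quad\text{for all }v\mid\ell
\]
(Theorem \ref{levelone}). Nothing is assumed about $F$, about $\ell$, or about the image of Galois in $\GL(\Lambda)$.

A law with $\Ql$-coefficients cannot determine the curves $E_v$ away from $\ell$, but its integral form does, and this form can be stated in classical terms. Let $F_n$ be the \'etale $F$-algebra of points of exact order $\ell^n$ in $\Lambda\ten\Ql/\Zl$. The values of a Siegel unit on the curves $E_v$, for all finite $v$, make up a finite id\`ele $\theta_n(x)$ of $F_n$. Theorem \ref{artin} says that
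\[
x\text{ is global}\iff \rec(\theta_n(x))=1\quad\text{for all }n\ge1,
\]
where $\rec$ is the Artin map.

Both results come from Theorem \ref{main}, which involves local curves only at the places above a single prime $p$. These curves come from a global curve with Tate module $\Lambda$ precisely when their Siegel units lie in the $\Q_p$-span of global $S$-units, for some finite $S$. For $p=\ell$, this is a necessary and sufficient condition for $\Lambda$ to be a Tate module.

All of these theorems rest on the following statement, the $p$-adic Schanuel conjecture.
\begin{itemize}
\item[$(\mathrm{S}_p)$] If $z_1,\ldots,z_n\in\Cx_p$ lie in the disc of convergence of $\exp$ and are linearly independent over $\Q$, then $\Q(z_1,\ldots,z_n,\exp z_1,\ldots,\exp z_n)$ has transcendence degree at least $n$.
\end{itemize}
A proof was announced by OpenAI in December 2026 \cite{OAI}, as reported in \cite[\S1]{Ble}. We have not checked that proof, so we list $(\mathrm{S}_p)$ among the hypotheses of every result which depends on it. It is applied once, in Lemma \ref{indep}.

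The closest earlier work is that of Helm and Voloch \cite{HeV}, extended by Stix \cite{Sti} and by Patrikis, Voloch and Zarhin \cite{PVZ}. There, a global curve is obtained from the Galois representation through modularity theorems, or through the Fontaine--Mazur conjecture. Unconditionally, this restricts the base field. It also produces only some curve with the right Tate module; Stix goes on to identify the ad\'elic point under the much stronger hypothesis that it comes from a birational section. Pridham suggested in the introduction to \cite{Pri} that his obstructions should account for the gap between the ad\'elic curve and the global one, and our results confirm this. In another direction, Betts and Stix \cite{BS} prove that the finite descent locus of a projective curve of genus at least $2$ has finite image at each finite place, when $F$ contains no CM field.

Our approach is to find the period lattice of $E$ inside the dual of $\Lambda$. On a complex elliptic curve, the logarithm of the absolute value of the Siegel unit is a function on the $\ell$-power torsion. Its Fourier transform is a distribution on $\Zl^2$ whose atoms are exactly the non-zero points of a lattice, with mass at $w$ proportional to $\|w\|^{-2}$. These atoms determine the curve. On the arithmetic side, $(\mathrm{S}_p)$ shows that the Siegel units of $x$ are algebraic and Galois-equivariant on every Artin representation with few enough global units, up to finitely many exceptions. The remaining representations are either totally even or too sparse to carry an atom. Comparing atoms then lifts first the complex conjugations, and afterwards the whole Galois group, to a descent datum on the local curves.

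The structure of the argument is as follows. Section \ref{siegelsn} recalls Siegel units and computes the atoms. Section \ref{logsn} contains the transcendence argument, whose outcome is Proposition \ref{equiv}. These two sections are independent of each other, and are combined in Section \ref{descentsn} to prove Theorem \ref{main}. In Section \ref{recsn}, we deduce the converses to the integral law, to the law of weight $2$, and to the law of level $1$. No homotopy theory is needed. We do not prove the section conjecture for $\cM$, and we do not treat the law of level $1$ for finite $\Sigma$; Remark \ref{limits} explains where the argument stops.

\subsection*{Notation}

Throughout, $F$ is a number field, $\ell$ is a prime, and $b>1$ is an integer prime to $6\ell$. The letter $p$ denotes a prime which may equal $\ell$. We put $G=\Gal(\Qb/\Q)$, with decomposition groups $G_q$. The group $G_{F,\Sigma}$ is the largest quotient of $G_F$ unramified at the finite places outside $\Sigma$. For a field $k$, we write $k^{\by}_{\Q}$ for the vector space $k^{\by}\ten\Q$, in additive notation. Artin representations are representations of $G$ over $\Q$ unless stated otherwise. Group cohomology is always continuous.

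\tableofcontents

\section{Siegel units and period lattices}\label{siegelsn}

\subsection{Siegel units of ad\'elic curves}

\begin{definition}
A \emph{symplectic lattice} over a field of characteristic $0$ is a continuous Galois representation $\Lambda$, free of rank $2$ over $\Zl$, together with an isomorphism $\det\Lambda\cong\Zl(1)$. Isomorphisms of symplectic lattices are required to respect this. The Weil pairing makes the Tate module of an elliptic curve into a symplectic lattice.

For $\Lambda$ over $F$ and $n\ge1$, let $F_n$ be the finite \'etale $F$-algebra whose geometric points are the elements of exact order $\ell^n$ in $\Lambda\ten\Ql/\Zl$.
\end{definition}

\begin{definition}
Let $\Sigma$ be a set of finite places of $F$, and $\Lambda$ a symplectic lattice over $F$. A \emph{$\Sigma$-curve with Tate module $\Lambda$} is a family $x=(E_v,\phi_v)_{v\in\Sigma}$ of elliptic curves $E_v/F_v$, almost all with good reduction, and isomorphisms $\phi_v\co\Lambda|_{F_v}\cong T_{\ell}E_v$.

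We call $x$ \emph{global} if there are an elliptic curve $E/F$ and an isomorphism $\phi\co\Lambda\cong T_{\ell}E$ such that $(E,\phi)\ten F_v\cong(E_v,\phi_v)$ for all $v\in\Sigma$. When $\Sigma$ contains the places above $p$, we write $x_p$ for the restriction of $x$ to those places.
\end{definition}

By \cite[Proposition 1.3]{Kat}, an elliptic curve $E$ over any scheme has a unique unit $\theta_E$ on $E\setminus E[b]$ which has divisor $b^2(0)-E[b]$ and is equal to its own norm under multiplication by each integer prime to $b$. Its formation commutes with base change.

\begin{definition}
For a $\Sigma$-curve $x$ with Tate module $\Lambda$, define
\[
\theta_n(x)\in\prod_{v\in\Sigma}(F_n\ten_FF_v)^{\by}
\]
by restricting each $\theta_{E_v}$ to the points of exact order $\ell^n$.
\end{definition}

These elements are compatible under the norms from $F_{n+1}$ to $F_n$. The component at $v$ is a unit if $v\nmid\ell$ and $E_v$ has good reduction. If $x$ comes from $(E,\phi)$, then $\theta_n(x)$ comes from $\mathcal{O}_{F_n}[1/S]^{\by}$, where $S$ consists of $\ell$ and the primes below the bad places of $E$.

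Multiplication by $b$ permutes the points of exact order $\ell^n$, so the operator $b^2-[b]$ is invertible on functions from these points to any $\Q$-vector space. For $E$ over an algebraically closed field $k$ of characteristic $0$, there is therefore a unique function
\begin{equation}\label{gdef}
g_E\co E[\ell^{\infty}]\setminus 0\to k^{\by}_{\Q}\qquad\text{with}\qquad b^2g_E(u)-g_E(bu)=\theta_E(u).
\end{equation}

\subsection{Atoms of Green functions}\label{atomsn}

Let $E$ be a complex elliptic curve, with its flat metric of area $1$. Write $L_E$ for the group of continuous characters $E(\Cx)\to S^1$. This is the lattice dual to the period lattice, so it has a Euclidean norm $\|\cdot\|$.

The Green function $\lambda_E$ is the real function of mean zero on $E(\Cx)$ with Laplacian $2\pi(\delta_0-1)$. It is smooth away from $0$, and differs from $\log|z|$ by a smooth function near $0$. Its Fourier coefficient at a non-zero $w\in L_E$ is $-1/(2\pi\|w\|^2)$. The next lemma is a form of Kronecker's second limit formula.

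\begin{lemma}\label{kronecker}
We have $\log|g_E(u)|=\lambda_E(u)$ for all non-zero $u\in E[\ell^{\infty}]$.
\end{lemma}
\begin{proof}
The function $\log|\theta_E(z)|-b^2\lambda_E(z)+\lambda_E(bz)$ is harmonic on $E(\Cx)$, so is a constant $C$. The Fourier coefficients show that $\sum_{\ell z'=z}\lambda_E(z')=\lambda_E(z)$. The functions $\lambda_E(bz)$ and $\log|\theta_E(z)|$ satisfy the same relation, so $\ell^2C=C$ and $C=0$. Now use the invertibility of $b^2-[b]$.
\end{proof}

Fix a group $A\cong(\Ql/\Zl)^2$, and set $T=\Hom(A,\Cx^{\by})\cong\Zl^2$. By a \emph{line} in $T$ we mean a saturated $\Zl$-submodule of rank $1$. By a \emph{complex structure} on $A$ we mean a complex elliptic curve $E$ with an identification $A=E[\ell^{\infty}]$. Restriction of characters then embeds $L_E$ in $T$, with $L_E\ten\Zl=T$.

\begin{definition}\label{ftdef}
For $f\co A\setminus0\to\Cx$ and $w\in T$, put
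\[
\hat f_n(w)=\ell^{-2n}\sum_{0\ne u\in A[\ell^n]}f(u)\overline{w(u)},
\]
which depends only on $w$ modulo $\ell^n$. Put $\hat f(w)=\lim_n\hat f_n(w)$ when the limit exists.
\end{definition}

\begin{lemma}\label{atoms}
Let $E$ be a complex structure on $A$, and let $f=\lambda_E$. Then
\[
\hat f(w)=\begin{cases}-1/(2\pi\|w\|^2)& w\in L_E\setminus0,\\ 0&\text{otherwise},\end{cases}
\]
and the sums $\sum_{w\in T/\ell^n}|\hat f_n(w)|^2$ are bounded independently of $n$.
\end{lemma}
\begin{proof}
If a function on $E(\Cx)$ is continuous away from $0$ and is $O(\log^2|z|)$ near $0$, then its averages over $E[\ell^n]\setminus0$ converge to its integral. Applied to $|f|^2$, this gives the second claim, by Parseval's formula.

For the first, let $P$ be a finite linear combination of characters in $L_E$. Two distinct elements of $T$ are distinct modulo $\ell^n$ for large $n$, so $\hat P(w)$ is the coefficient of $w$ in $P$. Moreover
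\[
\limsup_n|\hat f_n(w)-\hat P_n(w)|\le\int_{E(\Cx)}|f-P|.
\]
We conclude by letting $P$ tend to $f$ in $L^1$.
\end{proof}

\begin{proposition}\label{torelli}
Let $E,E'$ be complex structures on $A$ such that $\hat\lambda_E=\hat\lambda_{E'}$ outside finitely many lines of $T$. Then the identity of $A$ extends to an isomorphism $E(\Cx)\to E'(\Cx)$ of real Lie groups. Either this is holomorphic and the two Weil pairings on $A$ agree, or it is antiholomorphic and they are inverse to each other.
\end{proposition}
\begin{proof}
A line meets $L_E$ in a subgroup of rank at most $1$. The complement in $L_E$ of finitely many such subgroups generates $L_E$ and is Zariski dense in $L_E\ten\R$. The same holds for $L_{E'}$. Lemma \ref{atoms} thus gives $L_E=L_{E'}$ inside $T$, with the same norm. The dual isomorphism $E(\Cx)\to E'(\Cx)$ is an isometry extending the identity of $A$. It is holomorphic or antiholomorphic according to its effect on orientations, and the Weil pairing is induced by the intersection form.
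\end{proof}

\section{Logarithms and Artin representations}\label{logsn}

Fix an embedding $\Qb\subset\Qb_p$, and an algebraically closed subfield $k\subset\Qb_p$ of finite transcendence degree.

\subsection{Independence of logarithms}

Let $\val$ be the valuation on $\Qb_p$ with $\val p=1$, and $\log_p$ the logarithm with $\log_pp=0$. For an indeterminate $\tau$, define an injective linear map
\[
\Log\co(\Qb_p)^{\by}_{\Q}\to\Qb_p(\tau),\qquad \Log y=\log_py+\val(y)\tau.
\]
We use the same name for its extensions, by linearity, to coefficients in $\Qb$, $\Q_p$ or $\Qb_p$.

The choice of $V_0$ in the next lemma is the standard use of a predimension, as in \cite{Zil}.

\begin{lemma}\label{indep}
Assume $(\mathrm{S}_p)$. There is a finite-dimensional subspace $V_0\subset k^{\by}_{\Q}$ with the following property. If $y_1,\ldots,y_n\in k^{\by}_{\Q}\ten\Qb$ are linearly independent modulo $V_0\ten\Qb$, then the $\Log y_j$ are algebraically independent over the field $\Omega_0=\Qb(\Log V_0)$.
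\end{lemma}
\begin{proof}
For finite-dimensional $V\subset k^{\by}_{\Q}$, put $\delta(V)=\dim V-\trdeg\Q(\Log V)$. This does not decrease when $V$ is enlarged. We claim that $\delta(V)\le\trdeg k$. We may assume that $p\in V$. Then $V$ has a basis $p,\exp z_2,\ldots,\exp z_n$ with the $z_j$ linearly independent. By $(\mathrm{S}_p)$, the $z_j$ generate a field of transcendence degree at least $n-1-\trdeg k$. Since $\Log p=\tau$ is transcendental over that field, the claim follows.

Choose $V_0$ with $\delta(V_0)$ maximal. For every $V\supset V_0$ we have $\delta(V)=\delta(V_0)$, so the logarithms of a basis of $V$ modulo $V_0$ are algebraically independent over $\Omega_0$. This property survives an invertible affine change of variables over $\Omega_0$, so it holds for any basis of $V\ten\Qb$ modulo $V_0\ten\Qb$.
\end{proof}

\subsection{Equivariance}

Let $S$ be a finite set of rational primes, and write
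\[
\bE=\mathcal{O}_{\Qb}[1/S]^{\by}\ten\Q\subset k^{\by}_{\Q}.
\]
For an Artin representation $U$ and a complex conjugation $c$, the equivariant unit theorem \cite[Chapter I, \S4]{Tat} gives
\begin{equation}\label{herbrand}
\dim\Hom_G(U,\bE)=\dim U^{c=1}+\sum_{q\in S}\dim U^{G_q}-\dim U^G.
\end{equation}

Algebraic independence of logarithms makes the regulator matrix of each irreducible representation generic, an observation familiar from work on Leopoldt's conjecture such as \cite{Jau}. We use it to show that an overdetermined system of $p$-adic exponential equations has only rational solutions. Schanuel's conjecture plays a similar role for linear recurrences in \cite{BLN}.

\begin{proposition}\label{equiv}
Assume $(\mathrm{S}_p)$. Let $\cU$ be a direct sum of Artin representations. Take a linear map $g\co\cU\to k^{\by}_{\Q}$ and a $G$-equivariant linear map $\xi\co\cU\to\bE\ten\Q_p$ such that $\Log\circ g=\Log\circ\xi$.

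Then there is an open normal subgroup $G_0\subset G$ such that $g|_U=\xi|_U$ for every irreducible $U\subset\cU$ satisfying
\[
U^{G_0}=0,\qquad \dim\Hom_G(U,\bE)<\dim U.
\]
In particular, $g$ maps each such $U$ equivariantly to $\bE$.
\end{proposition}
\begin{proof}
Take $V_0$ as in Lemma \ref{indep}, and let $G_0$ fix $V_0\cap\bE$ pointwise. For $U$ as in the statement, the $U$-isotypic part $\bE_U$ of $\bE$ then meets $V_0$ trivially.

Let $W$ be an irreducible summand of $U\ten\Qb$. Choose a basis $w_1,\ldots,w_D$ of $W$ and a basis $e_1,\ldots,e_n$ of $\Hom_G(W,\bE\ten\Qb)$. The summands of $U\ten\Qb$ are conjugate under automorphisms of the coefficient field, so $n<D$. By equivariance,
\[
\xi|_W=\sum_ja_je_j\qquad\text{with }a_j\in\Qb_p.
\]

By Schur's lemma, the $Dn$ vectors $e_j(w_i)\in\bE_U\ten\Qb$ are linearly independent, so they remain independent modulo $V_0\ten\Qb$. Extend them to a finite family which is independent modulo $V_0\ten\Qb$ and which spans $g(W)$ modulo $V_0\ten\Qb$. By Lemma \ref{indep}, the logarithms of this family are the variables of a polynomial ring $R\subset\Qb_p(\tau)$ over $\Omega_0$. Among the variables are $X_{ij}=\Log e_j(w_i)$. The elements $Y_i=\Log g(w_i)$ are polynomials of degree at most $1$, and
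\begin{equation}\label{lin}
Y_i=\sum_{j=1}^nX_{ij}a_j\qquad(1\le i\le D).
\end{equation}

We claim that the $a_j$ lie in $\Omega_0$. There is nothing to prove if $n=0$. Otherwise, Cramer's rule shows that $\Delta a_j\in R$ for every $n\by n$ minor $\Delta$ of the matrix $(X_{ij})$. As $n<D$, there are at least two such minors, and they are coprime, being irreducible and not proportional. Hence $a_j\in R$. If the vector $(a_j)$ had positive degree, then by \eqref{lin} its homogeneous part of top degree would be killed by $(X_{ij})$. This is impossible for a matrix of rank $n$, and the claim follows.

Comparing linear terms in \eqref{lin} now shows that $g-\xi$ maps $W$ into $V_0\ten\Qb_p$. This holds for every $W$. So for $u\in U$, the rational vector $g(u)$ lies in $(\bE_U\oplus V_0)\ten\Qb_p$, with first component $\xi(u)$. It follows that $\xi(u)$ is rational, meaning that $\xi(u)\in\bE_U$. Since $\Log$ is injective on $k^{\by}_{\Q}$, we get $g(u)=\xi(u)$.
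\end{proof}

\section{Descent from the places above one prime}\label{descentsn}

\begin{theorem}\label{main}
Assume $(\mathrm{S}_p)$. Let $\Lambda$ be a symplectic lattice over $F$, and let $x=(E_v,\phi_v)_{v\mid p}$ be a family of local elliptic curves with Tate module $\Lambda$. The following are equivalent.
\begin{enumerate}
\item The family $x$ is global.
\item There is a finite set $S$ of primes such that, for every $n\ge1$, the Kummer class of $\theta_n(x)$ lies in the image of
\[
\mathcal{O}_{F_n}[1/S]^{\by}\ten\Q_p\to\H^1(F_n\ten_{\Q}\Q_p,\Q_p(1)).
\]
\end{enumerate}
\end{theorem}

We have already seen that (1) implies (2). For the rest of this section we assume (2), with $S$ non-empty.

\subsection{The Galois set of torsion points}

Let $I$ be the set of embeddings $i\co F\to\Qb$. Write $\Lambda_i$ for the fibre of $\Lambda$ at $i$, and put
\[
A_i=\Lambda_i\ten\Ql/\Zl,\qquad T_i=\Hom(A_i,\Cx^{\by}).
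\]
An element $\sigma\in G$ gives isomorphisms $A_i\to A_{\sigma i}$, and the pairings $e$ on $\ell^n$-torsion satisfy
\begin{equation}\label{weil}
e(\sigma u,\sigma u')=\sigma(e(u,u')).
\end{equation}
Thus $G$ acts on
\[
X=\coprod_{i\in I}(A_i\setminus0)=\coprod_{n\ge1}\Hom(F_n,\Qb)\qquad\text{and on}\qquad\mathbf{T}=\coprod_{i\in I}T_i.
\]

Through $\Qb\subset\Qb_p$, each $i$ determines a place $v\mid p$ and an embedding $F_v\to\Qb_p$. Let $E_i$ be the resulting base change of $E_v$, so that $\phi_v$ identifies $A_i$ with $E_i[\ell^{\infty}]$. Let $k\subset\Qb_p$ be the algebraic closure of the field generated by the invariants $j_i=j(E_i)$. We regard the $E_i$ as curves over $k$. The functions $g_{E_i}$ of \eqref{gdef} combine to give a linear map
\[
g\co\Q[X]\to k^{\by}_{\Q}.
\]

Choose $\xi_n\in\mathcal{O}_{F_n}[1/S]^{\by}\ten\Q_p$ mapping to the class of $\theta_n(x)$. Then $u\mapsto u(\xi_n)$, for $u\in\Hom(F_n,\Qb)$, is an equivariant function $X\to\bE\ten\Q_p$. Valuations and logarithms factor through Kummer classes, so $\Log u(\xi_n)=\Log\theta_{E_i}(u)$ for $u\in A_i$. Applying the inverse of the equivariant operator $b^2-[b]$ gives an equivariant map $\xi\co\Q[X]\to\bE\ten\Q_p$ with $\Log\circ\xi=\Log\circ g$. Fix $G_0$ as in Proposition \ref{equiv}.

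\subsection{Negligible representations}

Let $H\subset G$ be the closed normal subgroup generated by the complex conjugations. The image $\cG$ of $G$ in $\Aut(\bigoplus_i\Lambda_i)$ is a compact $\ell$-adic Lie group, so $\Zl[[\cG]]$ is Noetherian \cite[V.2.2.4]{Laz}. Its left ideal generated by the elements $1-c$, for all complex conjugations $c$, is thus generated by finitely many of them, say $1-c_1,\ldots,1-c_r$ with $r\ge1$. A vector of $\Q[X]$ fixed by $c_1,\ldots,c_r$ is then fixed by $H$.

\begin{definition}
An irreducible Artin representation $U$ is \emph{negligible} if
\begin{equation}\label{negl}
\dim U\le\dim U^{G_0}+r\sum_{q\in S}\dim U^{G_q}.
\end{equation}
A function $f\co X\to\R$ is \emph{negligible} if its linear extension to $\Q[X]$ kills every irreducible subrepresentation which is not negligible.
\end{definition}

\begin{lemma}\label{dichotomy}
If $U\subset\Q[X]$ is irreducible and not negligible, then either $H$ acts trivially on $U$, or $g$ maps $U$ equivariantly to $\Qb^{\by}_{\Q}$.
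\end{lemma}
\begin{proof}
Suppose that $H$ acts non-trivially. As $H$ is normal, $U^H=0$, so $U$ embeds in $\bigoplus_j(1-c_j)U$. Hence
\[
r\dim U^{c=-1}\ge\dim U>r\sum_{q\in S}\dim U^{G_q},
\]
and \eqref{herbrand} gives $\dim\Hom_G(U,\bE)<\dim U$. Also $U^{G_0}=0$, since otherwise $U^{G_0}=U$ and $U$ would be negligible. Proposition \ref{equiv} now applies.
\end{proof}

\begin{definition}
A function $f\co X\to\R$ is \emph{of Green type} if its restriction to each $A_i\setminus0$ is a linear combination of Green functions of complex structures on $A_i$.
\end{definition}

Such functions form a $G$-stable space. Definition \ref{ftdef}, applied to each $A_i$, gives functions $\hat f_n$ and $\hat f$ on $\mathbf{T}$, and these transforms commute with $G$. By Lemma \ref{atoms}, the function $\hat f$ is defined everywhere and has countable support.

\begin{proposition}\label{noatoms}
There is a $G$-stable subset $Z\subset\mathbf{T}$, contained in finitely many lines, such that $\hat f=0$ outside $Z$ for every negligible function $f$ of Green type.
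\end{proposition}
\begin{proof}
For $q\in S$, the points of $T_i$ with finite $G_q$-orbit form a saturated submodule $R_{q,i}$. It has rank at most $1$, because the cyclotomic character has infinite image on $G_q$. Let $Z$ consist of the zero elements of the $T_i$, together with the $G$-translates of those $R_{q,i}$ which have only finitely many translates.

Take $w\notin Z$. Let $O=Gw$, with its invariant probability measure, and let $O_n$ be its image in $\coprod_iT_i/\ell^n$. We first show that
\begin{equation}\label{feworbits}
\#(G_q\backslash O_n)/\#O_n\to0\qquad(q\in S).
\end{equation}
This ratio is the integral over $y\in O$ of the reciprocal of the size of the $G_q$-orbit of $y$ in $O_n$. It therefore tends to the measure of $O\cap\bigcup_iR_{q,i}$. If the set $\{\sigma\in G:\sigma w\in R_{q,i}\}$ is non-empty, it is a coset of the stabiliser of the line through $w$. Were its measure positive, that stabiliser would be open, and $w$ would lie in $Z$. This proves \eqref{feworbits}. In particular, $\#O_n\to\infty$.

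Let $N_n\subset\Q^{O_n}$ be the sum of the negligible irreducible subrepresentations. Adding up \eqref{negl} over a decomposition of $N_n$ gives
\[
\dim N_n\le[G:G_0]+r\sum_{q\in S}\#(G_q\backslash O_n),
\]
so $\dim N_n/\#O_n\to0$.

Now let $f$ be negligible and of Green type. Artin representations over $\Q$ are self-dual, so the restriction of $f$ to the points of order at most $\ell^n$ lies in the complexification of a sum of negligible representations. As the transform is equivariant, $\hat f_n|_{O_n}$ lies in $N_n\ten\Cx$. The orthogonal projector of $\Cx^{O_n}$ onto $N_n\ten\Cx$ commutes with the transitive action of $G$, so its diagonal entries all equal $\dim N_n/\#O_n$. The Cauchy--Schwarz inequality then gives
\[
|\hat f_n(w)|^2\le\frac{\dim N_n}{\#O_n}\sum_{y\in O_n}|\hat f_n(y)|^2.
\]
The sum is bounded by Lemma \ref{atoms}, so $\hat f(w)=0$.
\end{proof}

\subsection{Lifting complex conjugations}

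\begin{lemma}\label{conj}
The invariants $j_i$ are algebraic, so $k=\Qb$. For every complex conjugation $c$ and every $i\in I$, the map $c\co A_i\to A_{ci}$ is induced by a $c$-semilinear isomorphism $E_i\to E_{ci}$.
\end{lemma}
\begin{proof}
Fix an embedding $\Qb\to\Cx$ under which $c$ becomes complex conjugation, and let $\iota\co k\to\Cx$ be any extension of it. Define
\[
f(u)=\log|\iota g(u)|-\log|\iota g(cu)|\qquad(u\in X).
\]
By Lemma \ref{kronecker}, the restriction of $f$ to $A_i\setminus0$ is the difference of the Green functions of two complex structures on $A_i$. These are $\iota E_i$, and $\iota E_{ci}$ transported along $c$.

The function $f$ kills every subrepresentation on which $H$ acts trivially. It also kills every subrepresentation which $g$ maps equivariantly to $\Qb^{\by}_{\Q}$, because $|\iota cy|=|\iota y|$ for $y\in\Qb$. By Lemma \ref{dichotomy}, $f$ is negligible. Propositions \ref{noatoms} and \ref{torelli} now extend $c\co A_i\to A_{ci}$ to an isomorphism
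\[
(\iota E_i)(\Cx)\to(\iota E_{ci})(\Cx).
\]
It inverts the Weil pairing by \eqref{weil}, so it is antiholomorphic. In particular, $\iota(j_{ci})=\overline{\iota(j_i)}$.

Thus $j_i+j_{ci}$ and $\sqrt{-1}(j_i-j_{ci})$ have real images under every extension $\iota$. A transcendental element of $k$ has a non-real image under some such extension. Both elements are therefore algebraic, and so is $j_i$. Finally, isomorphisms between elliptic curves over $\Qb$ are defined over $\Qb$, so the antiholomorphic map comes from a $c$-semilinear isomorphism.
\end{proof}

Lemma \ref{dichotomy} says nothing about the representations on which $H$ is trivial, so we need to know that $H$ acts through a large group.

\begin{lemma}\label{infinite}
For each $i$, the stabiliser $H_i$ of $i$ in $H$ has infinite image in $\Aut(A_i)$.
\end{lemma}
\begin{proof}
The groups $H_i$ are conjugate under $G$. So if one has finite image then all do, and the image of $H$ in $\cG$ is finite. Suppose that this is the case.

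Choose a number field $K\subset\Qb$ containing every $i(F)$, and models of the $E_i$ over $K$. Write $\sigma_*$ for the resulting action of $\sigma\in G_K$ on the curves $E_i$. Fix $i$ and $c$, and let $\tilde c\co E_i\to E_{ci}$ be the isomorphism of Lemma \ref{conj}. For $\sigma\in G_K$, the map $\sigma_*\tilde c\sigma_*^{-1}\co E_i\to E_{ci}$ is semilinear for the complex conjugation $c'=\sigma c\sigma^{-1}$. By Lemma \ref{conj} for $c'$, it agrees on $A_i$ with $c'$, up to an element of the finite group $\Aut(E_{ci})$. By assumption, only finitely many maps $c'\co A_i\to A_{ci}$ occur.

It follows that $\tilde c$, as an element of $\Hom(T_{\ell}E_i,T_{\ell}E_{ci})$, is fixed by an open subgroup of $G_K$ acting through the models. By Faltings' isogeny theorem \cite{Fal}, it lies in $\Hom_{\Qb}(E_i,E_{ci})\ten\Zl$. On the other hand, $\tilde c$ comes from a map of period lattices, through an embedding $\Qb\to\Cx$ inducing $c$. A rational vector in the $\Ql$-span of a rational subspace lies in that subspace. So this map of period lattices is complex linear, whereas it is non-zero and antilinear.
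\end{proof}

\subsection{Lifting the Galois group}

\begin{lemma}\label{all}
For every $\sigma\in G$ and $i\in I$, the map $\sigma\co A_i\to A_{\sigma i}$ is induced by a unique $\sigma$-semilinear isomorphism $\tilde\sigma\co E_i\to E_{\sigma i}$.
\end{lemma}
\begin{proof}
Fix $\iota\co\Qb\to\Cx$, and put
\[
f(u)=\log|\iota\sigma g(u)|-\log|\iota g(\sigma u)|.
\]
On $A_i\setminus0$, this is the difference of the Green functions of $\iota\sigma E_i$ and of $\iota E_{\sigma i}$, the latter transported along $\sigma$. It kills every subrepresentation on which $g$ is equivariant. By Lemma \ref{dichotomy}, $f-f\circ h$ is thus negligible for each $h\in H$. Proposition \ref{noatoms} shows that $\hat f$ is $H$-invariant on $\mathbf{T}\setminus Z$.

An infinite orbit of a profinite group is uncountable, while $\hat f$ has countable support. Hence any point of $T_i\setminus Z$ in that support has finite $H_i$-orbit. By Lemma \ref{infinite}, all such points lie on one line. So $\hat f$ vanishes outside finitely many lines, and Proposition \ref{torelli} applies. The two Weil pairings agree by \eqref{weil}, so we obtain a holomorphic isomorphism $\iota\sigma E_i\to\iota E_{\sigma i}$, which gives $\tilde\sigma$. Uniqueness holds because $A_i$ is Zariski dense in $E_i$.
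\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By uniqueness, the maps $\tilde\sigma$ define a semilinear action of $G$ on the elliptic curve $\coprod_iE_i$ over $F\ten_{\Q}\Qb$. To see that it is continuous, choose models over a number field as in Lemma \ref{infinite}. For $\sigma$ in a small enough open subgroup, both $\tilde\sigma$ and $\sigma_*$ fix every $E_i[\ell^2]$ pointwise. They then coincide, since $\ell^2\ge3$.

Galois descent now gives an elliptic curve $E/F$ with $E\ten_{F,i}\Qb=E_i$. By construction, the identifications $A_i=E_i[\ell^{\infty}]$ descend to an isomorphism $\phi\co\Lambda\cong T_{\ell}E$. Let $v\mid p$, and choose $i$ inducing $v$. The isomorphism $E\ten\Qb_p\cong E_v\ten\Qb_p$ acts on Tate modules as $\phi_v\phi^{-1}$, which commutes with $\Gal(\Qb_p/F_v)$. It is therefore defined over $F_v$, and it carries $\phi$ to $\phi_v$.
\end{proof}

\section{Kernels of the reciprocity maps}\label{recsn}

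\subsection{Artin reciprocity}

For a number field $L$, write $\rec$ for the Artin map from the finite id\`eles of $L$ to the Galois group of the maximal abelian extension in which all real places split. Its kernel is the closure of $L^{\by}$. We apply it to \'etale algebras one factor at a time.

The following lemma is an analogue for tori of Stoll's theorem on finite subschemes of abelian varieties \cite{Sto}; compare \cite{HaV}.

\begin{lemma}\label{finiteset}
Let $\xi\in\H^1(L,\hat\Z(1))$ and $\gamma_1,\ldots,\gamma_s\in L^{\by}$. Suppose that at each finite place of $L$, the class $\xi$ restricts to the Kummer class of some $\gamma_j$. Then $\xi-\gamma_j$ is torsion for some $j$.
\end{lemma}
\begin{proof}
Let $\kappa_j\co G_{L(\mu_{\infty})}\to\hat\Z(1)$ be the restriction of $\xi-\gamma_j$. Given $\sigma\in G_{L(\mu_{\infty})}$ and $N\ge1$, approximating $\sigma$ by a Frobenius element shows that $\kappa_j(\sigma)\equiv0\bmod N!$ for some $j$. So the kernels of the $\kappa_j$ cover the group, and one of them is open. As $\hat\Z(1)$ is torsion-free, that $\kappa_j$ is zero.

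Thus $\xi-\gamma_j$ is inflated from $\H^1(C,\hat\Z(1))$, where $C\subset\hat\Z^{\by}$ is the open image of the cyclotomic character. This cohomology group is killed by $a-1$ for all $a\in C$, and these elements generate an open ideal of $\hat\Z$.
\end{proof}

\begin{theorem}\label{artin}
Assume $(\mathrm{S}_p)$ for all $p$. Let $\Sigma$ be the set of all finite places of $F$, and let $x$ be a $\Sigma$-curve with Tate module $\Lambda$. Then $x$ is global if and only if $\rec(\theta_n(x))=1$ for all $n\ge1$.
\end{theorem}
\begin{proof}
Necessity is Artin reciprocity. For the converse, let $S$ consist of $\ell$ and the primes below the bad places of $x$. The closure of $F_n^{\by}$ in the finite id\`eles is the product of $F_n^{\by}$ with the closure of $\mathcal{O}_{F_n}^{\by}$. Since $\theta_n(x)$ is a unit outside $S$, its local Kummer classes all come from a single element $\xi_n\in\mathcal{O}_{F_n}[1/S]^{\by}\ten\hat\Z$.

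For each $p$, Theorem \ref{main} now gives a pair $(E^{(p)},\phi^{(p)})$ over $F$ inducing $x_p$. We must show that it is independent of $p$. Write $\theta_n^{(p)}\in F_n^{\by}$ for its Siegel unit, which equals $\theta_n(x)$ above $p$.

The curves $E^{(p)}$ have good reduction outside $S$, because $\Lambda$ is unramified there. By Shafarevich's theorem they fall into finitely many isomorphism classes. The element $\theta_n^{(p)}$ depends only on $E^{(p)}$ and on $\phi^{(p)}$ modulo $\ell^n$, so for fixed $n$ it takes finitely many values. In each field factor $L$ of $F_n$, Lemma \ref{finiteset} provides one of these values $\gamma$ with $\xi_n-\gamma$ torsion. Restricting to a place above $p$, we see that $\theta_n^{(p)}/\gamma$ is a root of unity in $L$, for every $p$.

The functions $g_{E^{(p)}}$ on the non-zero points of $\Lambda\ten\Ql/\Zl$ are therefore all equal. By Lemma \ref{kronecker} and Proposition \ref{torelli}, any two of the pairs $(E^{(p)},\phi^{(p)})$ become isomorphic over $\bar F$. The isomorphism commutes with $G_F$ on Tate modules, so it is defined over $F$.
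\end{proof}

This determines the first stage of the profinite tower. Let $\pi$ be the \'etale fundamental group of $\cM_F$, and let $\pi'$ be the kernel of the map $\pi\to G_F\by\GL_2(\Zl)$ given by the universal Tate module. The first group in the associated tower of \cite[\S2.2]{Pri} is $\Pi_1=\pi/\overline{[\pi',\pi']}$.

\begin{corollary}\label{profinite}
Assume $(\mathrm{S}_p)$ for all $p$. Let $(E_v)$ be an elliptic curve over the finite ad\`eles of $F$. Suppose that the local sections of $\Pi_1\to G_F$ defined by the $E_v$ are, up to geometric conjugacy, the restrictions of a global section. Then there is an elliptic curve $E/F$ with $E\ten F_v\cong E_v$ for all finite $v$.
\end{corollary}
\begin{proof}
The global section gives $\Lambda$, and the conjugating elements give the maps $\phi_v$. The Kummer class modulo $N$ of the universal Siegel unit of level $\ell^n$ lies in $\H^1(\pi,Q)$, for a finite module $Q$ on which $\pi'$ acts trivially. It is therefore inflated from $\Pi_1$. Pulling it back along the global section shows that $\theta_n(x)$ is the product of an element of $F_n^{\by}$ and the $N$th power of a finite id\`ele. This holds for all $N$, so $\rec(\theta_n(x))=1$.
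\end{proof}

\subsection{Modular forms of weight $2$}

Next consider the tower of \cite[\S\S2.4, 3.2.2]{Pri} obtained by completing $\SL_2(\Z)$ over $\Q_p$ relative to $\SL_2(\hat\Z)$. Here $\Sigma$ contains all finite places, and the global Tate module has coefficients in $\hat\Z$. Let $\Lambda$ be its $\ell$-part.

\begin{theorem}\label{weighttwo}
Assume $(\mathrm{S}_p)$. If the first reciprocity map of this tower vanishes on $x$, then $x_p$ is global.
\end{theorem}
\begin{proof}
Vanishing means that the local sections of the first group in the tower extend to a global section. The $\Q_p$-adic Kummer class of the universal Siegel unit of level $\ell^n$ has coefficients on which the geometric fundamental group acts through $\SL_2(\Z/\ell^n)$. By the universal property of relative completion, it comes from that first group. Pulling back along the global section gives a class in $\H^1(F_n,\Q_p(1))$ which restricts to that of $\theta_n(x)$ at every finite place. Its valuations vanish outside a finite set $S$ independent of $n$, so it lies in $\mathcal{O}_{F_n}[1/S]^{\by}\ten\Q_p$. Now apply Theorem \ref{main}.
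\end{proof}

\subsection{Modular forms of level $1$}

Finally we treat the map $\ob_1$ of the introduction. Let $\Sigma$ contain the places above $\ell$. A point $x\in\cM(\bA_F^{\in\Sigma})_0$ gives a $\Sigma$-curve whose Tate module $\Lambda$ is unramified outside $\Sigma$. Write $\rho\co G_F\to\GL(\Lambda)$ for the Galois action, and $\bT$ for the universal Tate module on $\cM_{\Z[1/\ell]}$.

By \cite[\S3.3.2]{Pri}, the $m$th component of $\ob_1(x)$ is the obstruction to an ad\'elic class $x^*\eta_m$ being global. Here $\eta_m$ is the universal extension of $\H^1(\SL_2(\Z),V_m)$ by $S^m\bT\ten\Q$. For $m\ge1$, the geometric cohomology of $S^m\bT\ten\Q$ is concentrated in degree $1$. Every class in $\H^1(\cM_{\Z[1/\ell]},S^m\bT(1))\ten\Q$ is thus induced from $\eta_m$ by a Galois-equivariant map $\Ql(-1)\to\H^1(\SL_2(\Z),V_m)$. In \cite[\S3.1]{Pri}, ad\'elic cohomology with $\Ql$-coefficients is obtained from that of a lattice by tensoring with $\Q$. Hence $\ob_1(x)=0$ implies the following, which is all that we will use.
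\begin{itemize}
\item[(R)] For each $m\ge1$ and $\eta\in\H^1(\cM_{\Z[1/\ell]},S^m\bT(1))$, there are an integer $N\ge1$ and a class in $\H^1(G_{F,\Sigma},S^m\Lambda(1))$ which restricts to $N\eta(E_v)$ at every $v\in\Sigma$.
\end{itemize}

\subsubsection{Eisenstein classes as moments}

Let $\Lambda'=\Lambda\setminus\ell\Lambda$, with image $\Lambda'_n$ in $\Lambda/\ell^n$, and put
\[
P_n=\Zl[\Lambda'_n](1),\qquad M=\Lim_nP_n.
\]
Thus $M$ is the module of $\Zl(1)$-valued measures on $\Lambda'$. By Shapiro's lemma, the Kummer classes of the norm-compatible elements $\theta_n(x)$ define a class
\[
s_v\in\H^1(F_v,M)\qquad(v\in\Sigma).
\]
The $m$th moment $\mu\mapsto\int u^m\,d\mu(u)$ is an equivariant map $M\to S^m\Lambda(1)$. The same construction applies to the universal curve, so the $m$th moment of $s_v$ is the value at $E_v$ of a class in $\H^1(\cM_{\Z[1/\ell]},S^m\bT(1))$. These are elliptic Soul\'e elements. Their relation to Eisenstein classes is explained in \cite{Kin}, though we do not need it.

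Let $M_j$ be the image of $M$ in $\bigoplus_{1\le m\le j}S^m\Lambda(1)$. It has finite index, because a non-zero polynomial cannot vanish on $\Lambda'$. By Mahler's theorem, polynomials without constant term are dense in the continuous functions $\Lambda'\to\Ql$. The moments are therefore jointly injective, and compactness gives
\begin{equation}\label{mlim}
M=\Lim_jM_j.
\end{equation}

\subsubsection{Removing the denominators}

The integers $N$ in (R) may grow arbitrarily with $m$. We use the places away from $\ell$ to divide by them.

\begin{theorem}\label{levelone}
Assume $(\mathrm{S}_{\ell})$. Let $\Sigma$ be a set of finite places of Dirichlet density one, containing those above $\ell$. Let $x\in\cM(\bA_F^{\in\Sigma})_0$ have potentially good reduction above $\ell$. If $\ob_1(x)=0$, then $x_{\ell}$ is global. In particular, $\Lambda$ is the Tate module of an elliptic curve over $F$ with good reduction outside $\Sigma$.
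\end{theorem}
\begin{proof}
Let $S$ consist of $\ell$ and the primes below the bad places of $x$. Then $\rho$ is unramified outside $S$. Since $\det\rho$ is the cyclotomic character, $G_F$ acts on $M$ through $\rho$.

\emph{Step 1: a homothety.} The representation $\rho$ is Hodge--Tate at every place above $\ell$. By Bogomolov's theorem \cite{Bog}, its image is therefore open in the $\Ql$-points of its Zariski closure. At a place of $\Sigma$ outside $S$, the Frobenius eigenvalues $\alpha,\beta$ have the same complex absolute value, which exceeds $1$. A relation $\alpha^a\beta^{a'}=1$ thus forces $a+a'=0$, so the Zariski closure contains the scalars. Hence $\rho(G_F)$ contains a scalar $z$ of infinite order.

Let $\epsilon$ be the endomorphism ``action of $z$ minus the identity'' of $M$ and of its quotients. It commutes with $G_F$. On $P_n$, the element $z$ acts as $z^2$ times a permutation, so $\epsilon$ is invertible on $P_n\ten\Q$.

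\emph{Step 2: division.} By (R), there are $N_j\ge1$ and $a_j\in\H^1(G_{F,\Sigma},M_j)$ such that $a_j$ restricts to $N_js_v$ at every $v\in\Sigma$. The image of $a_j$ in $\H^1(G_{F,\Sigma},M_j/N_j)$ is then locally trivial on a set of places of density one. By Chebotarev's theorem it vanishes on the kernel of $\rho$, so it is inflated from $\rho(G_F)$. Central elements act trivially on group cohomology, so $\epsilon$ kills this image. We may therefore write
\[
\epsilon a_j=N_jy_j,\qquad y_j\in\H^1(G_{F,\Sigma},M_j).
\]

For $v\in\Sigma$, let $J_v$ be the kernel of $\rho$ on $G_{F_v}$. The class $y_j|_{F_v}-\epsilon s_v$ is torsion. Since $\Hom(J_v,M_j)$ is torsion-free, it follows that
\begin{equation}\label{agree}
y_j|_{J_v}=\epsilon s_v|_{J_v}.
\end{equation}
If $v\in\Sigma$ is not above $S$, then $J_v$ contains the inertia group and $s_v$ is unramified. Hence $y_j$ lies in $\H^1(G_{F,S},M_j)$.

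\emph{Step 3: the limit.} The classes in $\H^1(G_{F,S},M_j)$ satisfying \eqref{agree} for all $v\mid\ell$ form a non-empty compact set, and these sets form an inverse system. By \eqref{mlim}, an element of their limit is a class $y\in\H^1(G_{F,S},M)$ which agrees with $\epsilon s_v$ on $J_v$ for all $v\mid\ell$. Projecting $y$ to $P_n$ and applying $\epsilon^{-1}$ gives
\[
\xi_n\in\H^1(G_{F,S},P_n)\ten\Q=\mathcal{O}_{F_n}[1/S]^{\by}\ten\Ql.
\]
For $v\mid\ell$, the restriction of $\xi_n$ to $F_v$ differs from the Kummer class of $\theta_n(x)$ by an element of $\H^1(\rho(G_{F_v}),P_n\ten\Q)$.

\emph{Step 4: the local error vanishes.} It suffices to show that this last group is zero. After restriction to an open subgroup, we need only prove that $\H^1(D,\Ql(1))=0$ for $D=\rho(G_K)$, where $K/F_v$ is a finite extension over which $E_v$ has good reduction.

Put $D^1=D\cap\SL(\Lambda)$. The quotient $D/D^1$ acts on $\Ql(1)$ through an open subgroup of $\Zl^{\by}$, so has no cohomology with these coefficients. Thus $\H^1(D,\Ql(1))$ embeds in $\Hom_D(\mathrm{Lie}\,D^1,\Ql(1))$. Now $\mathrm{Lie}\,D^1$ is a subrepresentation of $\mathrm{End}(\Lambda)\ten\Q$. The latter is crystalline, and the eigenvalues of its linearised Frobenius have complex absolute value $1$. It therefore has no subquotient $\Ql(1)$, and the group vanishes.

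Condition (2) of Theorem \ref{main} now holds with $p=\ell$, so $x_{\ell}$ is global. The final assertion follows from the N\'eron--Ogg--Shafarevich criterion.
\end{proof}

\begin{remark}
Global curves survive every stage of the towers in \cite{Pri}. Theorems \ref{weighttwo} and \ref{levelone} therefore show that, under their hypotheses, the higher reciprocity maps impose no further condition at the places above the coefficient prime. The restriction to those places is necessary. At any other place of good reduction, one may replace $E_v$ by a nearby curve without changing either $T_{\ell}E_v$ or the classes in (R).
\end{remark}

\begin{remark}\label{limits}
Two hypotheses are essential to our proofs. First, $x$ must have only finitely many bad places, as ad\'elic points do, since this makes $S$ finite in \eqref{herbrand}. The local curves attached to an arbitrary locally geometric section of $\pi\to G_F$ are not known to have this property in general, so Corollary \ref{profinite} falls short of the section conjecture. Second, the density of $\Sigma$ in Theorem \ref{levelone} is what removes the denominators. For finite $\Sigma$, Theorem \ref{main} shows that the Siegel units of $\ell$-power level still suffice, but we do not know whether their moments of level $1$ do.
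\end{remark}

\end{document}
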